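\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Ex}{\mathcal{E}}

\title{Solving Obliging and Parity Games in Polynomial Time and Quasi-Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Obliging games, parity games, nested fixpoints, symbolic algorithms}

\begin{document}
\maketitle

\begin{abstract}
Obliging games, parity games and $\mu$-calculus model checking are all solved by computing a nested fixpoint of a monotone function on sets of nodes. Known algorithms for this task either use little space and take at least quasi-polynomial time, or take polynomial time and maintain large tables of numbers. We show that neither resource has to be given up. A fixpoint of nesting depth $d$ over $n$ nodes can be computed deterministically in polynomial time with $\mathcal{O}(n\log^4(nd))$ bits of memory, given only black-box access to the function. As a consequence, parity games have a symbolic algorithm that performs polynomially many set operations, stores polylogarithmically many sets and has a controller with logarithmic memory. Obliging games with a strong parity objective and a weak Rabin or Streett objective are likewise solvable in polynomial time and quasi-linear space.
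\end{abstract}

\section{Intro}

\emph{Obliging games}~\cite{CHL10} ask a system to enforce a strong objective while always leaving its environment a way to achieve a weak one. Hausmann and Piterman~\cite{HP24} solve them through an exponentially large game in which the system announces entire plays. They never construct this game. Its winning region is a \emph{nested fixpoint} of a monotone function on sets of nodes of the original arena, and one evaluation of that function amounts to a few emptiness checks. For a strong parity objective, their algorithm needs a quasi-polynomial number of evaluations.

The same fixpoint problem underlies parity games and model checking for the $\mu$-calculus. Fixpoint algorithms are attractive in verification because they store little: a small number of sets of nodes, each of which may be held symbolically. Accordingly, once parity games had been solved in quasi-polynomial time~\cite{CJKLS17}, much work went into achieving that time in small space. This led to algorithms with quasi-linear space~\cite{JL17,FJSSW17}, to symbolic algorithms that store few sets~\cite{CDHS18,JMT22}, and to versions for black-box functions~\cite{HS21,ANP21}.

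Polynomial time has been reached only recently. Chen, Li and Yannakakis~\cite{CLY24} showed that polynomially many queries locate the fixpoint of an $\ell_\infty$-contraction. A recursive price search due to OpenAI~\cite{OAI26} does so in polynomial time~\cite{Fea26}. Refinements of this search, including those of Hajiaghayi and Mittal, solve parity games with $m$ edges in $\mathcal{O}(m+n^{40}(d+1))$ operations~\cite{Com26}. Jha and Chalasani~\cite{JC26} obtain polynomially many evaluations for black-box nested fixpoints, and polynomial time assuming the result on contractions. However, the price search keeps weights for ``experts'' that range over all quadruples of nodes, and these weights depend on the whole run so far. Whether polynomial time is possible when both the stored sets and the control memory are restricted is left open in~\cite{JC26}.

This paper makes three contributions:
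\begin{itemize}
\item We compute nested fixpoints of black-box monotone functions in polynomial time with $\mathcal{O}(n\log^4(nd))$ bits (Theorem~\ref{thm:main}). In particular, parity games are solvable in polynomial time and space $\mathcal{O}(n\log^4 n)$, however many priorities they have.
\item We derive a symbolic algorithm with polynomially many steps, $\mathcal{O}(\log^4(nd))$ working sets and $\mathcal{O}(\log(nd))$ bits of control memory (Theorem~\ref{thm:symb}). It needs no operation that selects or counts the elements of a set.
\item We solve obliging games with a strong parity objective in the same space, up to one bit per color of the weak objective, using polynomially many emptiness checks (Theorem~\ref{thm:obliging}).
\end{itemize}

Our algorithm builds on OpenAI's search, which we follow in the presentation of Comin~\cite[Section~4]{Com26}. The experts and their pivots, the small stake passed to recursive calls, the median at the leaves and the analysis by a reweighted distribution are all taken from there. Three additions bring the space down. First, \emph{checkpoints} discard all weights every $\Theta(\log\log(nd))$ levels of the recursion, so that weights can be recomputed from a short log. Second, a genericity argument replaces the exponentially many numerical bids by polynomially many. Third, we compute prices while storing only a spanning forest. We prove all that we need about the search, so no result of the 2026 preprints is assumed. The degree of our polynomial is enormous, and we improve no existing bound on time alone.\medskip

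\emph{Structure.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:prices} turns a nested fixpoint into a search for prices, which Section~\ref{sec:search} solves. Section~\ref{sec:space} bounds the space and gives the symbolic version, and Section~\ref{sec:obliging} treats obliging games. The appendix contains the proofs omitted from these sections.

\section{Preliminaries}\label{sec:prelim}

We write $[d]=\{0,\ldots,d\}$ and assume $d\geq 2$.\medskip

\noindent\emph{Games.} An \emph{arena} $A=(V,V_\exists,E)$ is a finite graph without dead ends. Player $\exists$ moves at the nodes in $V_\exists$ and player $\forall$ at those in $V_\forall=V\setminus V_\exists$. A \emph{parity objective} assigns priorities $\Omega:E\to[d]$ and holds on an infinite play if the largest priority seen infinitely often is even. An \emph{Emerson-Lei objective} assigns sets of colors to edges and is given by a Boolean formula stating which colors are seen infinitely often. Generalized B\"uchi, Rabin and Streett objectives are special cases. None of these objectives depends on finite prefixes.

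An \emph{obliging game} $G=(A,\alpha_S,\alpha_W)$ has a strong and a weak objective. A strategy of player $\exists$ is \emph{graciously winning} from $v$ if all compatible plays from $v$ satisfy $\alpha_S$, and every finite compatible play from $v$ extends to a compatible play that satisfies $\alpha_W$.\medskip

\noindent\emph{Nested fixpoints.} Let $|V|=n$ and let $f:(2^V)^{d+1}\to 2^V$ be monotone. Put
\[
\Win(f)=\eta_d X_d.\;\ldots\;\eta_0 X_0.\;f(X_0,\ldots,X_d),
\]
where $\eta_p$ is the greatest fixpoint for even $p$ and the least fixpoint for odd $p$. In the \emph{fixpoint game} of $f$, player $\exists$ picks, at node $v$, sets $X_0,\ldots,X_d$ with $v\in f(X_0,\ldots,X_d)$. Player $\forall$ then picks $p\in[d]$ and $w\in X_p$, and the play moves to $w$ with priority $p$. A player who cannot move loses, and infinite plays are decided by the parity objective.

We use two standard facts. First, player $\exists$ wins exactly the nodes in $\Win(f)$, and one positional strategy wins all of them~\cite{EJ91,BKMP19,HS21}. Second, $V\setminus\Win(f)$ is the nested fixpoint, with least and greatest fixpoints exchanged, of the \emph{dual} function $\bar f(X_0,\ldots,X_d)=V\setminus f(V\setminus X_0,\ldots,V\setminus X_d)$.\medskip

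\noindent\emph{Models of computation.} Space is counted in bits on the work tapes of a Turing machine. We only evaluate $f$ at arguments that form a chain under inclusion, in a fixed order of the indices. Such a query is written with $\mathcal{O}(n\log d)$ bits by giving, for each node, the first set that contains it.

A \emph{symbolic algorithm} has registers that hold subsets of $V$, and a controller that addresses them by number. In one operation it may empty a register, form a union, intersection or complement, test a register for emptiness, or apply $f$ to $d+1$ designated argument registers. It has no other access to $V$.

\section{Reducing Nested Fixpoints to Prices}\label{sec:prices}

Put $W_{+1}=\Win(f)$, $W_{-1}=V\setminus\Win(f)$, $f_{+1}=f$ and $f_{-1}=\bar f$. For a sign $h\in\{+1,-1\}$, call a priority $p$ \emph{bad} if $(-1)^p=-h$. The following is the usual signature construction.

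\begin{lemma}[Ranks]\label{lem:ranks}
For each sign $h$ there are functions $\mu_p:W_h\to\mathbb{N}$ for all bad $p$, and sets $X^v_0,\ldots,X^v_d\subseteq W_h$ for all $v\in W_h$, such that $v\in f_h(X^v_0,\ldots,X^v_d)$ and the following holds. If $w\in X^v_p$ and $p'\geq p$ is bad, then $\mu_{p'}(v)\geq\mu_{p'}(w)$, and the inequality is strict if $p'=p$.
\end{lemma}

We compute with polynomials in a formal variable $\omega$ with integer coefficients, ordered by the sign of the leading coefficient of their difference. A \emph{price vector} is an element of $\mathbb{Z}[\omega]^V$. Let $M$ be a large integer, to be fixed in Section~\ref{sec:search}. As in the reduction to mean-payoff games~\cite{Jur98}, we represent priorities by signed powers.

\begin{definition}[Signs]
For a price vector $x$ and a node $v$, put
\[
Y_p=\{w\in V\mid x_w+(-1)^p\omega^{pM}>x_v\}\qquad(p\in[d]).
\]
The \emph{sign} $s_v(x)$ is $+1$ if $v\in f(Y_0,\ldots,Y_d)$, and $-1$ otherwise.
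\end{definition}

The sets $Y_p$ form a chain, so computing a sign takes one query. Now fix $h$ and choose any integers $\theta_p$ with $pM<\theta_p<(p+1)M$. For $v\in W_h$, define the \emph{target} $z_v$ and the \emph{surplus} $u_v(x)$ by
\[
z_v=-\sum_{p\text{ bad}}\mu_p(v)\,\omega^{\theta_p},\qquad u_v(x)=z_v-hx_v .
\]
Targets occur only in the analysis. The freedom to choose the exponents $\theta_p$ after the algorithm has run will be essential.

\begin{lemma}\label{lem:sign}
If $v$ has maximal surplus at $x$ among the nodes in $W_h$, then $s_v(x)=h$.
\end{lemma}
\begin{proof}
Let $w\in X^v_p$. By Lemma~\ref{lem:ranks}, all terms of $z_w-z_v$ of degree at least $pM$ have non-negative coefficients. If $p$ is bad, then the term of degree $\theta_p>pM$ is positive. If $p$ is not bad, then $h(-1)^p=1$. In both cases $z_w-z_v+h(-1)^p\omega^{pM}>0$. Maximality of $v$ gives $h(x_w-x_v)\geq z_w-z_v$, and hence
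\[
h\,\bigl(x_w+(-1)^p\omega^{pM}-x_v\bigr)>0 .
\]
Thus $X^v_p\subseteq Y_p$ if $h=+1$, and $X^v_p\subseteq V\setminus Y_p$ if $h=-1$. The claim follows from the monotonicity of $f_h$.
\end{proof}

So a query gives the correct sign at a node of largest surplus. The search has to extend this guarantee to all of $W_h$.

\section{Searching with Checkpoints}\label{sec:search}

We fix the constants $q=90$, $C=16^{q+2}$ and $P=40C+1$, and let $D$ be the least odd integer with $2^D>n$. The search is a recursion of depth $D$. A call of depth $j$ receives a \emph{history} $(y^0,\ldots,y^j)$ of price vectors, where $y^0=0$.

\subsection{Experts and Equilibria}

\begin{definition}[Experts]
A \emph{bid} is a sum of at most $q$ monomials $\omega^\theta$ with $0\leq\theta<(d+1)M$. An \emph{expert} is a tuple $e=(h,i,v_0,b_0,\ldots,v_q,b_q)$ consisting of a sign $h$, a depth $i\in[D-1]$, nodes $v_k$ and bids $b_k$. We write $\Ex$ for the set of all experts.
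\end{definition}

In a call of depth $j$, the expert $e$ is \emph{active} if $i\leq j$. It then has $q+1$ \emph{options}. Option $k\geq1$ is placed at $v_k$ and has the \emph{offer} $b_k$. Option $0$ is placed at an extra node $\bot$ and has the offer $b_0-hy^i_{v_0}$. Given a price vector $y$ and $\sigma\in\{+1,-1\}^V$, put $y_\bot=0$ and $\sigma(\bot)=0$. An option placed at $v$ with offer $a$ has \emph{utility} $a-hy_v$ and \emph{gain} $h\sigma(v)$. We let $g_e(y,\sigma)\in\{-1,0,1\}$ be the least gain among the options of maximal utility, and put $g_e(y,\sigma)=0$ if $e$ is not active.

Intuitively, an expert guesses the targets of a few nodes and bets that the one with the largest surplus receives sign $h$. It abstains if that surplus is below the surplus that its \emph{pivot} $v_0$ had at $y^i$.

The remaining parameters are as follows. Let $R$ be the least odd integer that is at least $\max(P,\,20\lceil\log_2|\Ex|\rceil+21)$. Let $\lambda\geq1$ be the largest integer with $P^\lambda\leq R$. Finally, let $M$ be the least power of two such that
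\begin{equation}\label{eq:M}
M>1+2qn\cdot DRP^{3D}.
\end{equation}
The number $R$ depends on $M$, but only as $\mathcal{O}(\log(ndM))$. Hence $M$ exists, both $M$ and $|\Ex|$ are polynomial in $nd$, and $R=\mathcal{O}(\log(nd))$.

\begin{lemma}[Equilibrium]\label{lem:market}
Given a history and positive rational weights $(\wt_e)_{e\in\Ex}$, one can compute a price vector $y$ such that
\[
\sum_e\wt_e\,g_e(y,\sigma)\leq R^{-2}\sum_e\wt_e\qquad\text{for all }\sigma\in\{+1,-1\}^V .
\]
The vector $y$ is described by a forest on $V\cup\{\bot\}$ in which each arc names an expert and two of its options, and has the difference of their offers as its length. Here $y_v=\pi_v-\pi_\bot$, where $\pi_v$ is the length of the path from a root to $v$.

The computation takes polynomial time and $\mathcal{O}(n\log(nd))$ bits, apart from the cost of computing with single weights and their sum, and of determining the signs of signed sums of $\mathcal{O}(n)$ offers.
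\end{lemma}

\subsection{The Algorithm}

A call of depth $D$ is a \emph{leaf}. A call of depth $j<D$ is a \emph{checkpoint} if $\lambda$ divides $j$, and is \emph{ordinary} otherwise. A call of depth $j$ returns sign vectors $\sigma^0,\ldots,\sigma^j\in\{+1,-1\}^V$, one for each entry of its history.

A leaf takes the coordinatewise median $x$ of $y^1,\ldots,y^D$. It lets $\sigma^\ell(v)$ be the sign of $x_v-y^\ell_v$ if this difference is non-zero, and $s_v(x)$ otherwise.

Any other call performs a sequence of \emph{probes}: $R$ of them if it is a checkpoint, and $P$ if it is ordinary. Each probe assigns a \emph{factor} $\phi_e$ to every expert. The \emph{yield} $\rho_e$ of the call is the product of the factors of its probes. A probe of a call of depth $j$ has three steps.
\begin{enumerate}
\item Consider the current call and its ancestors, back to and including the nearest checkpoint (which may be the current call itself). Let $\wt_e$ be the product of the factors of their completed probes. Compute a \emph{proposal} $y$ for these weights by Lemma~\ref{lem:market}.
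\item Make a child call with history $(y^0,\ldots,y^j,y)$, obtaining $\sigma^0,\ldots,\sigma^{j+1}$.
\item Put
\[
\phi_e=\tfrac{99}{100}\bigl(1+\tfrac12\,g_e(y,\sigma^{j+1})\bigr)+\tfrac1{100}\,\rho'_e,
\]
where $\rho'_e$ is the yield of the child if the child is ordinary, and $1$ otherwise.
\end{enumerate}
For each $\ell\leq j$ and each $v$, the call returns the majority of the values $\sigma^\ell(v)$ obtained in its probes. The algorithm makes one call with history $(y^0)$ and outputs $\{v\mid\sigma^0(v)=+1\}$.

The \emph{window} of a checkpoint consists of its own probes and those of its descendants at the next $\lambda-1$ depths. Weights never pass from one window to another.

\begin{lemma}\label{lem:size}
A window contains at most $R^2$ probes, and the whole run contains at most $DRP^{3D}$ probes. The yield of a checkpoint satisfies $\ln\rho_e\leq1+\ln|\Ex|$ for all $e$.
\end{lemma}
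\begin{proof}
A window contains at most $R(1+P+\cdots+P^{\lambda-1})\leq RP^\lambda\leq R^2$ probes. There are $\lceil D/\lambda\rceil$ checkpoint depths, and $R<P^{2\lambda}$. So the run has at most $DP^DR^{\lceil D/\lambda\rceil}\leq DRP^{3D}$ probes.

Put $\varepsilon=R^{-2}$. Suppose that a call starts with weights $\wt$, and that it and its descendants contribute $s$ probes to its window. We claim that $\sum_e\wt_e\rho_e\leq(1+\varepsilon)^s\sum_e\wt_e$. Consider one of its probes, whose child contributes $s'$ probes to the window. An ordinary child starts with the weights of this probe. By Lemma~\ref{lem:market} and induction, multiplying these weights by the factors $\phi_e$ multiplies their sum by at most $\frac{99}{100}(1+\varepsilon)+\frac1{100}(1+\varepsilon)^{s'}\leq(1+\varepsilon)^{1+s'}$. The claim follows. A checkpoint starts with all weights equal to $1$ and has $s\leq R^2$, which gives the last assertion.
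\end{proof}

\subsection{Correctness}

Fix the run of the algorithm and a sign $h$ with $W_h\neq\emptyset$. A proposal is an integer combination of at most $2n$ bids and of coordinates of earlier proposals, so it introduces at most $2qn$ new exponents. By Lemma~\ref{lem:size} and~\eqref{eq:M}, we can therefore choose the exponents $\theta_p$ of Section~\ref{sec:prices} so that \emph{none of them occurs in any proposal}. We fix this choice.

There are too many possible targets for the experts to guess them exactly. With our choice of exponents, guessing the degrees of their differences is enough.

\begin{lemma}[Faithful experts]\label{lem:faithful}
For all $i\in[D-1]$ and $v_0,\ldots,v_q\in W_h$ there is an expert $e(i,v_0,\ldots,v_q)$, with sign $h$, depth $i$ and these nodes, that has the following property. In every probe in which it is active, with proposal $y$, the utilities of its options $0,1,\ldots,q$ compare with each other exactly as the surpluses $u_{v_0}(y^i),u_{v_1}(y),\ldots,u_{v_q}(y)$ do.
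\end{lemma}
\begin{proof}
Let $a_0<\cdots<a_s$ be the distinct values among $z_{v_0},\ldots,z_{v_q}$. If $z_{v_k}=a_l$, put $b_k=\sum_{l'<l}\omega^{\deg(a_{l'+1}-a_{l'})}$. Then $b_k-b_{k'}$ and $z_{v_k}-z_{v_{k'}}$ are either both zero, or have the same sign and the same degree, and this degree is some $\theta_p$. Each comparison in the claim compares such a difference with a difference of two prices. The latter is zero or has a degree different from all $\theta_p$. So the outcome depends only on signs and degrees.
\end{proof}

\begin{example}
The targets $0$, $3\omega^7-\omega^2$ and $3\omega^7+5\omega^2$ are represented by the bids $0$, $\omega^7$ and $\omega^7+\omega^2$. No comparison with a price difference tells the targets from the bids, provided that the exponents $2$ and $7$ do not occur in prices.
\end{example}

\begin{definition}[Contexts]
A \emph{context} for a call with history $(y^0,\ldots,y^j)$ consists of a depth $i\leq j$, a node $r\in W_h$ and a probability distribution $m$ on $W_h$. Its \emph{threshold} is $t=u_r(y^i)$. We require that
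\[
m(v)\geq\frac{16^{c(v)}}{2^jn}\quad\text{for all }v\in W_h,\qquad\text{where }c(v)=|\{1\leq\ell\leq j\mid u_v(y^\ell)>t\}| .
\]
The call is \emph{correct} for the context if it returns $\sigma^\ell(v)=h$ for all $\ell\leq j$ and $v\in W_h$ with $u_v(y^\ell)\geq t$.
\end{definition}

With a context $\kappa=(i,r,m)$ at depth $j<D$ we associate a measure on experts. Draw $v_0,\ldots,v_q$ independently from $m$. Let $Q^{\mathrm{now}}$ be the distribution of $e(i,r,v_1,\ldots,v_q)$, let $Q^\ell$ be the distribution of $e(\ell,v_0,\ldots,v_q)$, and put
\[
Q_\kappa=Q^{\mathrm{now}}+\sum_{\ell=j+1}^{D-1}2^{j-\ell}\,Q^\ell .
\]
This measure has total mass at most $2$. The experts in the sum are not yet active. They are held in reserve for deeper calls.

\begin{lemma}\label{lem:core}
Leaves and checkpoints are correct for all their contexts. If an ordinary call is not correct for a context $\kappa$, then its yield satisfies $\sum_eQ_\kappa(e)\ln\rho_e\geq P/10$.
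\end{lemma}
\begin{proof}
We use downward induction on the depth $j$. Fix a call and a context $\kappa=(i,r,m)$ with threshold $t$.

Let the call be a leaf. If $c(v)\geq D/2$, then $m(v)\geq2^D/n>1$, which is impossible. So for each $v\in W_h$, most of the vectors $y^1,\ldots,y^D$ give $v$ a surplus of at most $t$, and hence $u_v(x)\leq t$ at the median $x$. Now let $u_v(y^\ell)\geq t$. Then $h(x_v-y^\ell_v)\geq0$. If the inequality is strict, then $\sigma^\ell(v)=h$. Otherwise $u_v(x)=t$ is the maximal surplus at $x$, and $\sigma^\ell(v)=s_v(x)=h$ by Lemma~\ref{lem:sign}.

Next let $j<D$, and consider a probe with proposal $y$. We abbreviate $u_v(y)$ by $u_v$, and write $m(u>a)$ for the mass of $\{v\in W_h\mid u_v>a\}$, and similarly for $\geq$. The \emph{score} of the probe is $\sum_eQ_\kappa(e)\ln\phi_e$.\smallskip

\emph{Contexts for the child.} Let $t'\geq t$ satisfy $m(u>t')\leq\frac1{15}$. Multiply $m(v)$ by $16$ whenever $u_v>t'$, and normalize to a distribution $m'$. The normalizing constant lies between $1$ and $2$. So $m'\leq16m$, and $m'$ meets the requirement on contexts at depth $j+1$ for the threshold $t'$. We apply this in one of two ways.

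The probe is \emph{light} if $m(u>t)\leq\frac1{15}$. Then we take $t'=t$ and give the child the single context $(i,r,m')$. Otherwise the probe is \emph{heavy}, and we put
\[
B=\{r'\in W_h\mid m(u>u_{r'})\leq\tfrac1{15}\text{ and }m(u\geq u_{r'})\geq\tfrac1{30}\}.
\]
The nodes that violate the first condition have mass below $\frac{14}{15}$, and those that violate the second have mass below $\frac1{30}$. So $m(B)\geq\frac1{30}$. Every $r'\in B$ has $u_{r'}>t$, because the probe is heavy. For each $r'\in B$ we take $t'=u_{r'}$ and give the child the context $(j+1,r',m')$. There are now three cases.\smallskip

\emph{(a) The probe is light and the child is correct for its context.} By Lemma~\ref{lem:faithful}, if an option $k\geq1$ of an expert from $Q^{\mathrm{now}}$ has maximal utility, then $u_{v_k}\geq t$. That option has gain $1$. So $g_e\geq0$ on the support of $Q_\kappa$, and the score is at least $2\ln0.99\geq-0.03$.\smallskip

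\emph{(b) The probe is heavy and the child is correct for the context of some $r'\in B$.} Then $\sigma^{j+1}(v)=h$ whenever $u_v\geq u_{r'}$, and such nodes have mass at least $\frac1{30}$. With probability at least $1-(29/30)^{90}\geq0.95$, one of $v_1,\ldots,v_q$ is such a node. As $u_{r'}>t$, all options of maximal utility then have gain $1$. The score is at least
\[
2\ln0.99+0.95\ln1.5+0.05\ln0.5\geq0.3 .
\]

\emph{(c) The child is correct for none of the contexts it was given.} By induction, the child is ordinary. If the probe is light, let $Q'$ be the measure of the child's context. If it is heavy, let $Q'$ be the average of the measures of the child's contexts, with $r'\in B$ weighted by $m(r')/m(B)$. By induction, $\sum_eQ'(e)\ln\rho'_e\geq P/10$.

We claim that $Q'\leq CQ_\kappa$. The reserve part of $Q'$ is at most $2\cdot16^{q+1}\sum_{\ell\geq j+2}2^{j-\ell}Q^\ell$. The remaining part is at most $16^qQ^{\mathrm{now}}$ if the probe is light, and at most $60\cdot16^q\cdot\frac12Q^{j+1}$ if it is heavy. This proves the claim.

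We always have $\ln\phi_e\geq-1$ and $\ln\phi_e\geq\ln\rho'_e-\ln100$. Using the first bound on $Q_\kappa-Q'/C$ and the second on $Q'/C$, the score is at least
\[
-2+\frac{P/10-2\ln100}{C}\geq1 .
\]

If most probes of the call fall under (a), then the majority vote makes the call correct for $\kappa$. So suppose that the call has $N$ probes and is not correct for $\kappa$. Then more than half of its probes fall under (b) or (c), and
\[
\sum_eQ_\kappa(e)\ln\rho_e\geq0.3\cdot\tfrac N2-0.03\cdot\tfrac N2\geq\tfrac N{10}.
\]
For an ordinary call, this is the assertion. For a checkpoint, Lemma~\ref{lem:size} bounds the left-hand side by $2(1+\ln|\Ex|)<R/10$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:correct}
The algorithm outputs $\Win(f)$.
\end{corollary}
\begin{proof}
The initial call is a checkpoint. Let $r\in W_h$ have the least target, and let $m$ be uniform on $W_h$. Then $(0,r,m)$ is a context, and every $v\in W_h$ has surplus at least its threshold at $y^0$. So $\sigma^0(v)=h$ on $W_h$. This applies to both signs $h$.
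\end{proof}

\section{Computing Nested Fixpoints in Small Space}\label{sec:space}

\subsection{Recomputing Weights and Prices}

A table of weights would have $|\Ex|$ entries, and a price vector written out in full could have $n(d+1)M$ coefficients. The implementation stores neither.

\begin{theorem}\label{thm:main}
Let $f:(2^V)^{d+1}\to2^V$ be monotone and $|V|=n$. Given black-box access to $f$, the set $\Win(f)$ can be computed deterministically in time $(nd)^{\mathcal{O}(1)}$ and space $\mathcal{O}(n\log^4(nd))$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:correct}, only the implementation remains.

\emph{Stored data.} For each checkpoint that has not yet returned, we keep a log of the probes started so far in its window. An entry holds the forest describing the proposal and, once it is known, the vector $\sigma^{j+1}$. It takes $\mathcal{O}(n\log(nd))$ bits. By Lemma~\ref{lem:size}, all logs together take $\mathcal{O}(DR^2n\log(nd))=\mathcal{O}(n\log^4(nd))$ bits. A log is erased when its checkpoint returns. Nothing that is still needed refers to it, since a proposal refers only to its own history and a checkpoint returns only sign vectors. The counters for the majority votes take $\mathcal{O}(nD^2\log R)$ bits.

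\emph{Comparisons.} Every comparison asks for the sign of a signed sum of $\mathcal{O}(n)$ monomials and coordinates of vectors from one stored history $(y^0,\ldots,y^j)$. We go through the exponents $\theta<(d+1)M$ in decreasing order. For each $\theta$ we compute from the forests, for $\ell=1,\ldots,j$ in turn, the coefficient of $\omega^\theta$ in every coordinate of $y^\ell$. Each step multiplies the largest absolute value by at most $\mathcal{O}(n)$, so the coefficients have $\mathcal{O}(D\log(nd))$ bits. The first non-zero coefficient of the sum gives the answer. This takes polynomial time and $\mathcal{O}(nD^2\log(nd))$ bits.

\emph{Weights.} The gain of an expert in a logged probe is found by a constant number of comparisons. So its current weight can be recomputed from the log of the current window, by following the definitions of factors and yields. As the window has at most $R^2$ probes, the numbers involved are rationals with $\mathcal{O}(R^2)$ bits whose denominators are powers of $200$. The total weight is found by enumerating $\Ex$. Lemma~\ref{lem:market} then gives each proposal in polynomial time and within the space bound.

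\emph{Leaves.} A leaf stores, for each node, the index at which the median is attained. It forms its $n$ queries one at a time by comparisons.

By Lemma~\ref{lem:size}, the number of probes is polynomial, and hence so is the total time.
\end{proof}

\begin{remark}
The distance $\lambda$ between checkpoints balances the two resources. A checkpoint needs $\Theta(\log(nd))$ probes because it starts from uniform weights. With a checkpoint at every depth, the number of probes would be $n^{\Theta(\log\log(nd))}$. With a single checkpoint at the root, the log would have polynomial length. For $\lambda=\Theta(\log\log(nd))$, the extra probes cost a constant factor per level, while windows remain polylogarithmic.
\end{remark}

\begin{corollary}\label{cor:parity}
The winning regions of a parity game with $n$ nodes, and positional winning strategies for both players, can be computed in polynomial time and space $\mathcal{O}(n\log^4n)$.
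\end{corollary}
\begin{proof}
We may assume $d=\mathcal{O}(n^2)$. Let $f(X_0,\ldots,X_d)$ consist of the nodes at which player $\exists$ can force the next move to have some priority $p$ and to end in $X_p$. This function is computable in logarithmic space, and $\Win(f)$ is the winning region of player $\exists$. To find a strategy for a player, fix that player's moves node by node, each time choosing a move that leaves the winning regions unchanged. Such a move exists by positional determinacy.
\end{proof}

\subsection{A Symbolic Algorithm}

A set can serve as $n$ bits of memory only if the algorithm can address single nodes. A symbolic algorithm cannot do this, so we run the search on a partition of $V$ that is refined on demand.

\begin{theorem}\label{thm:symb}
The set $\Win(f)$ can be computed by a deterministic symbolic algorithm with $(nd)^{\mathcal{O}(1)}$ steps, $\mathcal{O}(\log^4(nd))$ registers besides the argument registers, and $\mathcal{O}(\log(nd))$ bits of control memory.
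\end{theorem}
\begin{proof}
We maintain a partition of $V$ into $n'$ non-empty numbered classes, starting with a single class. It is stored in $\mathcal{O}(\log n)$ registers, the $b$-th of which holds the nodes whose class number has bit $b$ set. Any class can be obtained from these registers by Boolean operations. A further register that holds a union of classes stores $n'$ bits, each of which can be read or written with $\mathcal{O}(\log n)$ operations.

We simulate the machine of Theorem~\ref{thm:main}, taking the classes as its nodes. Its tapes occupy $\mathcal{O}(\log^4(nd))$ registers, and the controller holds its state and head positions. To answer a query, we assemble the corresponding unions of classes and apply $f$. If the result is a union of classes, we pass it to the machine. Otherwise we split a class by the result and restart the simulation, which happens at most $n-1$ times.

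Consider the simulation that terminates. For arguments that are unions of classes, let $f^-$ return the classes contained in the value of $f$, and let $f^+$ return the classes that meet it. Both functions are monotone, and both agree with all answers given in this simulation. So its output $U$ equals both $\Win(f^-)$ and $\Win(f^+)$.

A winning strategy of player $\exists$ in the fixpoint game of $f^-$ also wins the fixpoint game of $f$, by playing at each node the sets chosen for its class. So the classes in $U$ are contained in $\Win(f)$. The dual of $f^+$ is $(\bar f)^-$, so the same argument shows that all other classes are disjoint from $\Win(f)$.
\end{proof}

For parity games, the argument registers are not needed. The function in Corollary~\ref{cor:parity} can be evaluated by predecessor operations one priority at a time, so each set $X_p$ is assembled when it is used and then discarded. Table~\ref{tab:compare} compares the result with earlier algorithms.

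\begin{table}[h]
\centering
\begin{footnotesize}
\begin{tabular}{|l|l|l|}
\hline
algorithm & time or symbolic steps & space\\
\hline\hline
succinct progress measures~\cite{JL17} & quasi-polynomial & $\mathcal{O}(n\log n\log d)$ bits\\
set-based progress measures~\cite{CDHS18} & quasi-polynomial & $\mathcal{O}(d\log n)$ sets\\
attractor decompositions~\cite{JMT22} & quasi-polynomial & $\mathcal{O}(\log d)$ sets\\
price search~\cite{OAI26,Com26} & polynomial & polynomial\\
\hline\hline
Corollary~\ref{cor:parity} & polynomial & $\mathcal{O}(n\log^4n)$ bits\\
Theorem~\ref{thm:symb} & polynomial & $\mathcal{O}(\log^4n)$ sets\\
\hline
\end{tabular}
\end{footnotesize}
\caption{Time and space for solving parity games with $n$ nodes and $d$ priorities.}\label{tab:compare}
\end{table}

\section{Solving Obliging Games}\label{sec:obliging}

Let $G=(A,\alpha_S,\alpha_W)$ be an obliging game in which $\alpha_S$ is a parity objective with priorities in $[d]$, and $\alpha_W$ is an Emerson-Lei objective with $k$ colors. Call an infinite play $v_0v_1\ldots$ a \emph{witness} for $(X_0,\ldots,X_d)$ if it satisfies both objectives and has the following property. For every $i$ with $v_i\in V_\forall$ and every successor $w$ of $v_i$, we have $w\in X_p$, where $p$ is the largest priority on $v_0\ldots v_iw$. Let $f_G(X_0,\ldots,X_d)$ be the set of nodes at which a witness starts. This function is monotone.

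The next two lemmas recast the witness games and DAG attractors of Hausmann and Piterman~\cite{HP24}. We include proofs because we need the evaluation to work in small space.

\begin{lemma}\label{lem:witness}
Player $\exists$ wins graciously from $v$ if and only if $v\in\Win(f_G)$.
\end{lemma}

\begin{lemma}\label{lem:eval}
The function $f_G$ can be evaluated in polynomial time, storing a constant number of sets, with $d+1$ emptiness checks. Each check asks for the nodes of a subgraph of $A$ from which some path in that subgraph satisfies $\alpha_S$ and $\alpha_W$. A check takes space $\mathcal{O}(n+k+\log d)$. It takes polynomial time if $\alpha_W$ is a generalized B\"uchi, parity, Rabin or Streett objective, and $2^k$ times a polynomial in general.
\end{lemma}

Combining these lemmas with Theorem~\ref{thm:main} gives our result for obliging games.

\begin{theorem}\label{thm:obliging}
The nodes from which player $\exists$ wins $G$ graciously can be computed in space $\mathcal{O}(n\log^4(nd)+k)$ with $(nd)^{\mathcal{O}(1)}$ emptiness checks. The running time is polynomial if $\alpha_W$ is a generalized B\"uchi, parity, Rabin or Streett objective, and $2^k$ times a polynomial in general.
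\end{theorem}

For comparison, the bound in~\cite{HP24} is $\mathcal{O}(n^{\log(2d+1)}dt)$, where $t$ is the time for one emptiness check. Polynomial time alone would also follow by evaluating $f_G$ inside the contraction-based algorithm of~\cite{JC26}; the point of Theorem~\ref{thm:obliging} is that it holds together with quasi-linear space. Other $\omega$-regular strong objectives are covered by taking the product of $A$ with a deterministic parity automaton, which multiplies $n$ by the number of its states.

\section{Conclusion}

Nested fixpoints can be computed in polynomial time with only a polylogarithmic factor more memory than is needed to write down the answer. This applies to parity games and to obliging games with a strong parity objective, and it carries over to symbolic algorithms that cannot address single nodes.

The result is about asymptotic complexity. Our constants are far too large for an implementation, and the symbolic algorithm may split $V$ into singletons, which would defeat a compact representation by decision diagrams. We leave open whether quasi-linear space is compatible with a polynomial of small degree, and whether $\mathcal{O}(\log d)$ sets suffice in polynomial time, as they do in quasi-polynomial time.

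\section{Appendix}

\noindent\textbf{Proof of Lemma~\ref{lem:ranks} (Ranks):}
\begin{proof}
Let $h=+1$. Fix a positional strategy that wins all nodes of $\Win(f)$ in the fixpoint game, and let $X^v_0,\ldots,X^v_d$ be its choice at $v$. These sets lie in $\Win(f)$. For odd $p$, let $\mu_p(v)$ be the largest number of moves of priority $p$ in a compatible play from $v$ that uses no larger priority. This number is finite, as otherwise the strategy would allow a cycle whose largest priority is $p$. If $w\in X^v_p$, then the move from $v$ to $w$ with priority $p$ can be put in front of any compatible play from $w$. This gives the stated inequalities. For $h=-1$, apply the same argument to $\bar f$, with odd and even exchanged.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:market} (Equilibrium):}
\begin{proof}
We use the successive shortest path method~\cite{AMO93}, arranged so that the current solution never has to be stored.\smallskip

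\emph{Units.} Put $S=\sum_e\wt_e$ and $K=R^2|\Ex|$. Replace each active expert $e$ by $n_e=\lfloor K\wt_e/S\rfloor$ copies, called \emph{units}. There are at most $K$ units, and they can be listed in a fixed order by recomputing weights. An \emph{assignment} selects one option for each unit. The \emph{load} of a node is the sum of the signs of the units whose selected option is placed there. An assignment is \emph{balanced} if all nodes in $V$ have load $0$.

Suppose that a balanced assignment selects only options of maximal utility at $y$. For every $\sigma$, the gains of the selected options sum to $0$, so $\sum_en_eg_e(y,\sigma)\leq0$. It follows that $\sum_e\wt_eg_e(y,\sigma)\leq|\Ex|S/K=R^{-2}S$. So it suffices to find such a vector $y$.

To break ties, we add a formal infinitesimal $\iota_{a,k}$ to the offer of option $k$ of unit $a$. Values are compared first by their parts in $\mathbb{Z}[\omega]$, and then lexicographically by the coefficients of the infinitesimals. Deleting the infinitesimals at the end preserves all weak inequalities.\smallskip

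\emph{The exchange graph.} An assignment determines a graph on $V\cup\{\bot\}$. Let a unit select an option at $v$ with offer $b$. For each of its other options, at $v'$ with offer $b'$, there is an arc of length $b-b'$. The arc leads from $v'$ to $v$ if the unit has sign $+1$, and from $v$ to $v'$ otherwise. All selected options have maximal utility at $y$ if and only if every arc satisfies $y_{\mathrm{head}}\leq y_{\mathrm{tail}}+\mathrm{length}$.

Switching a unit to the option named by an arc raises the load of the tail by one, lowers the load of the head by one, and lowers the sum of the selected offers by the length of the arc. The arcs of one unit share their head or share their tail. So the arcs of a simple cycle belong to distinct units, and switching all of them preserves balance. Conversely, two balanced assignments have the same loads at all nodes, including $\bot$, so they differ by arc-disjoint simple cycles. Hence a balanced assignment is \emph{optimal}, meaning that it maximizes the sum of the selected offers, if and only if its graph has no negative cycle.\smallskip

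\emph{Shortest paths in small space.} In a graph without negative cycles whose arcs can be listed, a shortest path tree can be computed while storing only a tree. Start with the source alone, and scan all arcs $n+2$ times. Whenever an arc reaches a new node, or gives its head a shorter path than the current tree does, make it the parent arc of its head. Path lengths are recomputed from the tree when they are needed. The absence of negative cycles ensures that the parent arcs always form a tree. Tree distances never increase, and after $s$ scans they are at most the lengths of all paths with at most $s$ arcs.\smallskip

\emph{A forest determines an optimal assignment.} Given an optimal assignment, add a source with an arc of length $0$ to every node, and compute a shortest path tree with distances $\pi$. Deleting the source leaves a forest with at most $n$ arcs. We label each arc with its unit, the selected option and the alternative option. At the prices $y_v=\pi_v-\pi_\bot$, all selected options have maximal utility.

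Consider an arc outside the forest, belonging to unit $a$ and alternative option $k$. The infinitesimal $\iota_{a,k}$ occurs in the length of this arc and of no other arc, so it occurs in no distance. The inequality for this arc is therefore strict. Thus a unit that labels no arc of the forest selects its unique option of maximal utility, and the selections of all other units are recorded in the labels. So the assignment, and with it the exchange graph, can be listed from the forest alone.\smallskip

\emph{Inserting units.} We start with no units and add them one at a time, keeping the forest of an optimal assignment. A new unit first selects its option at $\bot$, which preserves balance. For each of its $q$ arcs, we compute a shortest path from the head to the tail in the old graph, if there is one. This yields a shortest cycle through the new unit. If that cycle is negative, we switch along it.

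The resulting assignment is optimal. Indeed, any balanced assignment differs from the one before the switch by arc-disjoint simple cycles. At most one of them involves the new unit, and all others have non-negative length.

The new assignment can be listed from the old forest and the cycle. We use this to compute the new forest, and then discard the old forest and the cycle. At any time we store $\mathcal{O}(n)$ arcs of $\mathcal{O}(\log(nd))$ bits each, and every comparison involves $\mathcal{O}(n)$ offers and infinitesimals. After at most $K$ insertions, we have the required forest.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:witness} (Obliging games as fixpoints):}
\begin{proof}
Let player $\exists$ win the fixpoint game of $f_G$ from $v$. In $G$, player $\exists$ follows a witness for the sets chosen at $v$ until player $\forall$ leaves it by moving to some node $w$. If $p$ is the largest priority seen since the start of the witness, then $(p,w)$ is a legal move in the fixpoint game, and player $\exists$ continues in the same way from $w$. A play with finitely many deviations ends in a witness and so satisfies $\alpha_S$. A play with infinitely many deviations has the same largest recurring priority as the corresponding play of the fixpoint game, so it also satisfies $\alpha_S$. Finally, every finite compatible play can be continued along the current witness, which satisfies $\alpha_W$.

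Conversely, fix a strategy that wins graciously from $v$. In the fixpoint game, player $\exists$ maintains a finite compatible play of $G$ that ends in the current node, and picks a compatible continuation that satisfies $\alpha_W$. This continuation also satisfies $\alpha_S$. Player $\exists$ plays the least sets for which it is a witness. Every answer $(p,w)$ arises from a segment of the continuation followed by a move of player $\forall$ to $w$, with largest priority $p$. Appending this segment and this move keeps the play of $G$ compatible. So player $\exists$ can always move, and every infinite play of the fixpoint game has the same largest recurring priority as some compatible play of $G$. That priority is even.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:eval} (Evaluating $f_G$):}
\begin{proof}
For $p\in[d]$, define $Z_p$ like $f_G(X_0,\ldots,X_d)$, but with priority $p$ counted as already seen at the start of the witness. Then $f_G(X_0,\ldots,X_d)=Z_0$. Let $A_p$ be the subgraph whose nodes are those in $V_\exists$, together with those $v\in V_\forall$ all of whose successors $w$ lie in $X_{\max(p,\Omega(v,w))}$. Its edges are the edges of priority at most $p$ between these nodes. Let $H_p$ be the set of nodes that have an edge of some priority $p'>p$ into $Z_{p'}$.

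A witness for $Z_p$ either stays in $A_p$ forever, or runs in $A_p$ until it takes an edge of some priority $p'>p$ and continues as a witness for $Z_{p'}$. Since the objectives ignore finite prefixes, $Z_p$ consists of the nodes of $A_p$ from which some path in $A_p$ satisfies both objectives or reaches $H_p$. We have $H_d=\emptyset$, and $H_{p-1}$ is determined by $H_p$ and $Z_p$. So we can compute $Z_d,\ldots,Z_0$ in turn, with a constant number of sets and one emptiness check for each $p$.

The emptiness checks are standard (cf.~\cite{BBD19}). It suffices to decide, for each node $v$ and each even $p$, whether $v$ lies on a closed walk that has largest priority $p$ and satisfies $\alpha_W$. We keep only the edges of priority at most $p$.

For a Streett objective, we repeatedly compute the strongly connected component of $v$, and discard all edges carrying a request whose grant does not occur in that component. No edge of a suitable walk is ever discarded. When nothing changes any more, a suitable walk exists if and only if the component contains an edge of priority $p$. Only the set of discarded requests has to be stored. Generalized B\"uchi and parity objectives are special cases, and a Rabin objective is a disjunction of Streett objectives, which we check one by one.

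For an arbitrary Emerson-Lei objective, we try every set of colors and keep the edges that use no other colors. We then test whether the component of $v$ contains an edge of priority $p$ and whether its colors satisfy the formula. All of this takes space $\mathcal{O}(n+k+\log d)$.
\end{proof}

\end{document}
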